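\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\thh}{\tilde H}
\newcommand{\cb}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the Expansion of\\ Building-Like Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Lubotzky--Meshulam--Mozes bound on the coboundary expansion of building-like complexes, with the same constant and from fewer hypotheses. The proof constructs one projection onto the space of cycles and applies it to a random translate of the given cochain. The same projection bounds the expansion of every finite thick building, without the use of a group action.
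\end{abstract}

\section{Introduction}

Coboundary expansion is an analogue of the Cheeger constant for simplicial complexes. It originates in the study of random complexes \cite{LM06,MW09} and of topological overlap \cite{G10}. Gromov \cite{G10} showed that spherical buildings expand, and Lubotzky, Meshulam and Mozes \cite{LMM16} developed his argument into a general theorem on building-like complexes. Their technique, now called the cone method, has since been abstracted and extended in \cite{KaM18,KoM19,KO21,DD24}. This note proves their theorem in about a page, using only linear algebra and a union bound.

We first fix notation. Throughout, $X$ is a finite pure simplicial complex of dimension $n$, and $X(k)$ is its set of $k$-faces, with $X(-1)=\{\emptyset\}$. Coefficients are in $\FF_2$ and homology is reduced. Thus $\partial v=\emptyset$ for a vertex $v$, and $\partial\emptyset=0$. We write $C_k(X)$ for the $k$-chains and $Z_k(X)$ for the $k$-cycles. A cochain $\alpha\in C^k(X)$ is a linear functional on $C_k(X)$, its coboundary is $d\alpha=\alpha\circ\partial$, and $[\alpha]$ is its class modulo coboundaries.

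Choose an $n$-face uniformly at random, and then one of its $k$-faces uniformly at random. The probability of obtaining $\tau\in X(k)$ is
\[
w(\tau)=\frac{|\{\sigma\in X(n):\tau\subset\sigma\}|}{\binom{n+1}{k+1}\,|X(n)|}.
\]
For $T\subset X(k)$ put $w(T)=\sum_{\tau\in T}w(\tau)$. Put $\|\alpha\|=w(\supp\alpha)$, and let $\|[\alpha]\|$ be the least norm of a cochain in the class $[\alpha]$.

\begin{definition}
For $0\le k\le n-1$, the \emph{coboundary expansion} $h_k(X)$ is the minimum of $\|d\alpha\|/\|[\alpha]\|$ over all $\alpha\in C^k(X)$ that are not coboundaries.
\end{definition}

Consider a group $G\le \operatorname{Aut}(X)$, a nonempty finite $G$-set $S$, and a family $\cb$ of subcomplexes $B_{s,\tau}\subset X$, indexed by $s\in S$ and by the faces $\tau$ with $-1\le\dim\tau<n$. Assume that $\tau\in B_{s,\tau}$, and that $B_{s,\sigma}\subset B_{s,\tau}$ whenever $\sigma\subset\tau$.

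\begin{definition}[\cite{LMM16}]
The tuple $(X,S,G,\cb)$ is \emph{building-like} if
\begin{enumerate}
\item[(C1)] $X(n)$ is a single $G$-orbit;
\item[(C2)] $gB_{s,\tau}=B_{gs,g\tau}$ for all $g$, $s$ and $\tau$;
\item[(C3)] $\thh_i(B_{s,\tau})=0$ whenever $-1\le i\le\dim\tau$.
\end{enumerate}
\end{definition}

Let $a_k$ be the maximum of $|O\cap B_{s,\tau}|$ over all $s\in S$, all $\tau\in X(k)$ and all $G$-orbits $O\subset X(k+1)$.

\begin{theorem}[\cite{LMM16}]\label{main}
If $(X,S,G,\cb)$ is building-like and $0\le k\le n-1$, then
\[
h_k(X)\ge\left(\binom{n+1}{k+2}a_k\right)^{-1}.
\]
\end{theorem}

The proof in \cite{LMM16} has four steps. It builds a cone of chains for each $s\in S$, dualizes the cones to contraction operators satisfying a homotopy formula, bounds $h_k$ by the load that the cones put on a face, and estimates that load by counting stabilizers. Kozlov and Meshulam \cite{KoM19} formulate the two middle steps for an arbitrary random cone. Kaufman and Oppenheim \cite{KO21} start from a single cone and average its translates under $G$. Their bound is stated in terms of the largest chain of the cone, and estimating this through $a_k$ costs a second binomial factor.

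The proof below is shorter for three reasons.
\begin{enumerate}
\item The induction produces a projection onto the cycles, and composing a cochain with this projection already gives the small representative we need. There are no contraction operators or homotopy formula to set up.
\item The group moves the cochain, while everything else stays fixed. No family of cones is formed, a single $s\in S$ suffices, and (C2) is never used.
\item The load and stabilizer computations reduce to the observation that every $n$-face contains a member of every orbit.
\end{enumerate}
This is a simplification of the cone method and not an independent mechanism. The induction is a form of the classical acyclic carrier argument \cite[\S13]{M84}, which also underlies the cones of \cite{G10,LMM16}. That one cone suffices in the presence of symmetry is the point of \cite{KO21}, and averaging over random translates is familiar from symmetric graphs \cite{BS92}. None of these results is invoked in the proof.

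Section \ref{prf} contains the whole proof of Theorem \ref{main}. Section \ref{ex} applies the argument to the simplex and to spherical buildings, and Section \ref{conc} collects some comments.

\section{The Lower Bound}\label{prf}

By a \emph{carrier} we mean a family of subcomplexes $B_\tau\subset X$, one for each face $\tau$ with $-1\le\dim\tau<n$, such that
\[
\tau\in B_\tau,\qquad B_\sigma\subset B_\tau\ \text{ for }\sigma\subset\tau,\qquad \thh_{\dim\tau}(B_\tau)=0 .
\]
In a building-like complex, any fixed $s\in S$ gives a carrier $B_\tau=B_{s,\tau}$.

\begin{proposition}\label{proj}
Given a carrier and $-1\le k\le n-1$, there is a linear projection $p_k$ of $C_k(X)$ onto $Z_k(X)$ such that $p_k\tau\in Z_k(B_\tau)$ for all $\tau\in X(k)$.
\end{proposition}

\begin{proof}
Let $p_{-1}$ be the identity, and suppose that $p_{k-1}$ is given. For each $\sigma\in X(k-1)$, the cycle $p_{k-1}\sigma$ bounds a chain $c(\sigma)$ in $B_\sigma$. Extend $c$ linearly and set
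\[
p_k\tau=\tau+c(\partial\tau).
\]
This chain lies in $B_\tau$. Its boundary is $\partial\tau+p_{k-1}\partial\tau$, which is $0$ because $p_{k-1}$ fixes cycles. Finally, $p_kz=z+c(\partial z)=z$ for every cycle $z$.
\end{proof}

\begin{claim}\label{key}
Given a carrier, $0\le k\le n-1$ and $\alpha\in C^k(X)$, we have
\[
\|[\alpha]\|\le w\big(\{\tau\in X(k): B_\tau\cap\supp d\alpha\ne\emptyset\}\big).
\]
\end{claim}

\begin{proof}
The cochains $\alpha\circ p_k$ and $\alpha$ agree on $\ker\partial$, so their difference factors through $\partial$ and is a coboundary. Hence $\|[\alpha]\|\le\|\alpha\circ p_k\|$. For $\tau\in X(k)$, the cycle $p_k\tau$ bounds a chain $y$ in $B_\tau$. If $B_\tau$ misses $\supp d\alpha$, then $\alpha(p_k\tau)=d\alpha(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s\in S$ and put $B_\tau=B_{s,\tau}$. Let $\alpha\in C^k(X)$ and $F=\supp d\alpha$. For each $g\in G$, Claim \ref{key} applied to $\alpha\circ g$ gives
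\[
\|[\alpha]\|=\|[\alpha\circ g]\|\le\sum_{\tau\in X(k)}w(\tau)\,\big|\{\eta\in B_\tau(k+1):g\eta\in F\}\big| .
\]
Now choose $g$ uniformly at random. If $\eta$ lies in the orbit $O\subset X(k+1)$, then $g\eta$ is uniform in $O$. Since $w$ is constant on $O$, the probability that $g\eta\in F$ is $w(F\cap O)/w(O)$. Taking expectations,
\begin{equation}\label{avg}
\|[\alpha]\|\le\sum_O\frac{b(O)}{w(O)}\,w(F\cap O),
\qquad\text{where } b(O)=\sum_{\tau\in X(k)}w(\tau)\,|O\cap B_\tau| .
\end{equation}
The definition of $a_k$ gives $b(O)\le a_k$. By purity and (C1), every $n$-face has a member of $O$ among its $\binom{n+1}{k+2}$ faces of dimension $k+1$, so $w(O)\ge\binom{n+1}{k+2}^{-1}$. The right side of \eqref{avg} is therefore at most $\binom{n+1}{k+2}a_k\,w(F)=\binom{n+1}{k+2}a_k\|d\alpha\|$.
\end{proof}

\section{Two Examples}\label{ex}

\subsection{The Simplex}

Inequality \eqref{avg} holds for any carrier and any $G\le\operatorname{Aut}(X)$. It gives
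\begin{equation}\label{fine}
\frac1{h_k(X)}\le\max_O\frac{b(O)}{w(O)} .
\end{equation}
Let $X$ be the $n$-simplex and $G$ its full symmetry group. Fix a vertex $v$, and let $B_\tau$ consist of all subsets of $\tau\cup\{v\}$. There is one orbit $O$, with $w(O)=1$, and $b(O)$ is the probability $\frac{n-k}{n+1}$ that a random $k$-face avoids $v$. So \eqref{fine} yields the bound $h_k\ge\frac{n+1}{n-k}$ of \cite{MW09,G10}, which is attained when $k+2$ divides $n+1$.

\subsection{Spherical Buildings}

Let $\Delta$ be a finite thick building of dimension $n$, for instance the building of a finite group with a BN-pair of rank $n+1$. Let $W$ be its Weyl group, $\ell$ the length function of $W$, and $\delta$ the $W$-valued distance between chambers. Write $[s,t]$ for the set of chambers lying on minimal galleries from $s$ to $t$. We use the following standard facts. For the first two see \cite[Chapters 4 and 5]{AB08}.
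\begin{enumerate}
\item[(B1)] A chamber $r$ lies in $[s,t]$ if and only if
\[
\ell\big(\delta(s,r)\delta(r,t)\big)=\ell(\delta(s,r))+\ell(\delta(r,t)).
\]
Some apartment contains $[s,t]$. When this apartment is identified with the Coxeter complex so that $s=1$, the set $[s,t]$ becomes a lower interval in the weak order of $W$.
\item[(B2)] Among the chambers containing a face $\tau$, a unique one, $t_{s,\tau}$, is nearest to $s$. It lies in $[s,t]$ for every chamber $t\supset\tau$.
\item[(B3)] Every linear extension of the weak order is a shelling of the Coxeter complex \cite{B84}. Hence the chambers of a lower interval generate a shellable complex, whose reduced homology vanishes below dimension $n$.
\item[(B4)] For $u\in W$, the number of chambers $t$ with $\delta(r,t)=u$ does not depend on the chamber $r$ \cite{P06}.
\end{enumerate}

\begin{theorem}\label{build}
For $0\le k\le n-1$ we have $h_k(\Delta)\ge\left(\binom{n+1}{k+2}|W|\right)^{-1}$.
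\end{theorem}

\begin{proof}
As in \cite{G10,LMM16}, we use convex hulls. Let $B_{s,\tau}$ be the complex generated by $[s,t_{s,\tau}]$. By (B2), $[s,t_{s,\tau}]\subset[s,t]$ for every chamber $t\supset\tau$, so $B_{s,\tau}$ increases with $\tau$. By (B1) and (B3), these complexes form a carrier for each chamber $s$.

Let $\alpha\in C^k(\Delta)$, and call a chamber \emph{bad} if it contains a member of $\supp d\alpha$. By the definition of $w$, there are at most $\binom{n+1}{k+2}|\Delta(n)|\,\|d\alpha\|$ bad chambers. Choose independent uniform chambers $s$ and $t$, and a uniform $k$-face $\tau$ of $t$. Then $\tau$ has distribution $w$ and is independent of $s$, so Claim \ref{key} gives
\[
\|[\alpha]\|\le\Pr\big(B_{s,\tau}\cap\supp d\alpha\neq\emptyset\big)\le\Pr\big([s,t]\text{ contains a bad chamber}\big).
\]
By (B1), (B4) and the identity $\delta(s,r)=\delta(r,s)^{-1}$, the probability that $r\in[s,t]$ is the same for all chambers $r$. Since $|[s,t]|\le|W|$, it is at most $|W|/|\Delta(n)|$. A union bound over the bad chambers gives $\|[\alpha]\|\le\binom{n+1}{k+2}|W|\,\|d\alpha\|$.
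\end{proof}

By the Feit--Higman theorem \cite{FH64}, the off-diagonal entries of the Coxeter matrix of a finite thick building lie in $\{2,3,4,6,8\}$. Only finitely many groups $W$ therefore occur for a given $n$, and Theorem \ref{build} bounds $h_k(\Delta)$ below by a positive constant that depends only on $n$.

\section{Concluding Remarks}\label{conc}

\begin{enumerate}
\item The proof of Theorem \ref{main} used only (C1) and one carrier. In particular, (C3) is needed for just one $s$, and just for $i=\dim\tau$.

\item Applied to cocycles, Claim \ref{key} says that a complex with a carrier has $\thh^k(X)=0$ for $k<n$. This is a case of the acyclic carrier theorem, and it is the reason an induction on dimension remains. We do not know a proof of Theorem \ref{main} that dispenses with it.

\item Theorem \ref{build} needs no BN-pair, and it has one binomial factor fewer than the bound for buildings stated in \cite{LMM16}. For the buildings of $SL_{n+2}(\FF_q)$, Dikstein and Dinur \cite{DD24} obtain a bound depending on $k$ alone, by a considerably longer argument.
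\end{enumerate}

\end{document}
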